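\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\ba{\boldsymbol\alpha}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Sym{Sym}

\newtheorem{theorem}{Theorem}[section]
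\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Hodge polynomials of moduli spaces of $\mu$-stable sheaves on rational and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kool expressed the Euler characteristics of moduli spaces of $\mu$-stable sheaves on a toric surface through those of certain configuration spaces. We give a closed formula for the Hodge--Deligne polynomials of these moduli spaces on \emph{any} polarized surface $(S,H)$ with $K_S\cdot H<0$. The rank and Chern classes are arbitrary, $H$ may lie on walls, and strictly $\mu$-semistable sheaves may exist. For rational surfaces we deduce a sum over trees which expresses Kool's generating function through Vafa--Witten series and Lambert series. We also show that on rational surfaces the polynomials are determined by intersection numbers when $K_S\cdot H\leq 0$, and that this fails for $K_S\cdot H>0$.
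\end{abstract}

\section{Introduction}

Let $S$ be a smooth complex projective surface with canonical class $K$ and polarization $H$. For a Chern character $\gamma$ of rank $r>0$, let $\M_\gamma=\M_S^H(r,c_1,c_2)$ be the moduli space of $\mu$-stable torsion free sheaves and $\N_\gamma\subset\M_\gamma$ the locus of vector bundles. When $S$ is toric, Kool \cite[Thm.~3.5]{Koo} writes
\begin{equation}\label{kool}
\sum_{c_2}e(\M_S^H(r,c_1,c_2))\,t^{c_2}
\end{equation}
as a sum over Klyachko data, weighted by Euler characteristics of spaces of stable configurations of linear subspaces. He evaluates the weights in examples of rank at most three. His theorem places no condition on $r$, $c_1$ or $H$. It therefore includes the cases where strictly $\mu$-semistable sheaves exist, in which \eqref{kool} differs from the series that wall-crossing methods compute.

We remove the torus from this theorem, refine the invariant, and leave no weight unevaluated. Let $E(\cdot)\in\Z[u,v]$ be the Hodge--Deligne polynomial\footnote{That is, $E(X)=\sum(-1)^ih^{p,q}(H^i_c(X))u^pv^q$. Its value at $u=v=1$ is $e(X)$. It need not determine the Betti numbers when $X$ is not complete.} and put $L=uv$. Our main result (Theorem \ref{main}) is an identity
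\[
\sum_\gamma E(\N_\gamma)\,x^\gamma=(1-L)\Log\Big(1-\sum_{(r,c)}\big\langle\Theta_{r,c}/Q_r\big\rangle_{r,c}\Big),
\]
where both sums run over the classes of a given slope. Here $\Theta_{r,c}$ is an explicit series of indefinite theta type, $Q_r$ is an infinite product, and $\langle\cdot\rangle$ is a rescaling of coefficients. The polynomials $E(\M_\gamma)$ follow on multiplying by $Q_r$. The only hypothesis is $K\cdot H<0$. It holds for every polarization of a toric surface, of a del Pezzo surface, or of any surface with a non-zero effective anticanonical divisor. Every birationally ruled surface has polarizations satisfying it.

We prove two further results for rational surfaces. Theorem \ref{trees} carries out the limit $L\to1$. It expresses \eqref{kool} as a sum over trees, built from the rational Vafa--Witten invariants of rank at most $r$ and explicit Lambert series. Theorem \ref{range} shows how far a formula in terms of intersection numbers can reach. The polynomials $E(\M_\gamma)$ are still determined by such data when $K\cdot H=0$, although we have no closed formula there. For $K\cdot H>0$ not even the Euler characteristics are.

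The plan is the following. Section 2 counts $\mu$-semistable sheaves over a finite field. Section 3 passes from semistable to stable sheaves and proves the three theorems. Section 4 works out ranks two and three and compares the outcome with Kool's expansions.

We close with the related literature. Rank two was studied by Klyachko \cite{Kly}, Yoshioka \cite{Yos1,Yos2} and G\"ottsche \cite{Got1,Got2}, and rank three on $\PP^2$ by Weist \cite{Wei} and Kool. In arbitrary rank, the stacks of \emph{semistable} sheaves on ruled surfaces and on $\PP^2$ were counted by Manschot \cite{Man1,Man2} and Mozgovoy \cite{Moz}; see also \cite{Tod} and, in the physics literature, \cite{Ale,KPT}. Manschot and Mozgovoy \cite{MM} deduced the intersection cohomology of the Gieseker moduli space for generic $H$. Section 2 is a version of this known count, adapted to our generality. These results do not give the $\mu$-stable locus in the presence of strictly semistable sheaves. For quivers, the stable locus was computed by Reineke \cite{Rei2} and Mozgovoy--Reineke \cite{MR} by M\"obius inversion in the Hall algebra, and we use their idea. Their formula does not apply as it stands, because $\mu$-semistable sheaves of a fixed slope do not form an abelian category. We take the M\"obius function modulo $0$-dimensional sheaves, but integrate it in the category of torsion free sheaves. This produces the factor $Q_r$ inside the logarithm, and with it the Lambert series. \\

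\noindent\textbf{Notation.} We write $\eta(t)=\prod_{m\geq1}(1-t^m)$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise. Stability always means slope stability.

\section{Semistable sheaves on ruled surfaces}

Throughout, $S$ is birationally ruled and $K\cdot H\leq0$. The first condition is automatic when $K\cdot H<0$, since then all plurigenera vanish. If $S\neq\PP^2$, we fix a presentation of $S$ as a $b$-fold iterated blow-up of a $\PP^1$-bundle over a curve $C$ of genus $g$. Let $F$ be the fibre class and $D_1,\ldots,D_b$ the total exceptional classes. Thus $F^2=0$ and $K\cdot F=-2$. For $S=\PP^2$ we put $g=0$ and $b=-1$.

\subsection{Generating functions}

A \emph{class} is a Chern character $\gamma=(r,c,\ch_2)$ with $c\in\NS(S)$. For $r>0$, its \emph{type} is $\alpha=(r,c)$ and its discriminant is $\delta=c^2/2r-\ch_2=c_2-\frac{r-1}{2r}c^2$. We use the slopes $\mu=c\cdot H/r$ and $\nu=c\cdot F/r$. By Riemann--Roch,
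\begin{equation}\label{RR}
\chi(\gamma,\gamma')=rr'\big(1-g+\tfrac12\,\xi\cdot(\xi-K)\big)-r\delta'-r'\delta,\qquad \xi=c'/r'-c/r.
\end{equation}
The monomials $x^\gamma$ carry their ordinary product and the twisted product
\[
x^\gamma*x^{\gamma'}=L^{-\chi(\gamma',\gamma)}x^{\gamma+\gamma'}.
\]
Put $t=x^{(0,0,-1)}$, so that multiplication by $t$ raises $\delta$ by one. For a type $\alpha$ and a series $\varphi=\sum\varphi_\delta q^\delta$, define
\[
\langle\varphi\rangle_\alpha=\sum_\delta\varphi_\delta\,L^{-\chi(\gamma,\gamma)/2}x^\gamma,
\]
where $\gamma$ has type $\alpha$ and discriminant $\delta$. Then $\langle q\varphi\rangle_\alpha=L^rt\,\langle\varphi\rangle_\alpha$.

A \emph{word} is a sequence of types $\ba=(\alpha_1,\ldots,\alpha_n)$, $\alpha_i=(r_i,c_i)$, with $n\geq1$. If its sum is $\alpha=(r,c)$, we set
\[
\xi_i=\frac{c_i}{r_i}-\frac cr,\qquad \Delta(\ba)=-\frac12\sum_ir_i\xi_i^2,\qquad \kappa(\ba)=\sum_{i<j}K\cdot(r_jc_i-r_ic_j).
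\]
Classes $\gamma_i$ of types $\alpha_i$ satisfy $\delta(\sum\gamma_i)=\sum\delta(\gamma_i)+\Delta(\ba)$, and \eqref{RR} gives
\begin{equation}\label{prod}
\langle\varphi_1\rangle_{\alpha_1}*\cdots*\langle\varphi_n\rangle_{\alpha_n}=\big\langle L^{\kappa(\ba)/2}q^{\Delta(\ba)}\varphi_1\cdots\varphi_n\big\rangle_\alpha.
\end{equation}
By the Hodge index theorem, $\Delta$ is positive definite on words of constant slope $\mu$. Hence a class has only finitely many decompositions into classes of the same slope with $\delta\geq0$. Products, inverses and logarithms of series supported on such classes are therefore well defined.

Let $\omega_1,\ldots,\omega_{2g}$ and $L$ be variables, and put
\begin{gather*}
Z_C(s)=\frac{\prod_i(1-\omega_is)}{(1-s)(1-Ls)},\qquad Z_S(s)=\frac{Z_C(s)Z_C(Ls)}{(1-Ls)^b},\\
\beta_r=\frac{\prod_i(1-\omega_i)}{L-1}\prod_{i=1}^{r-1}Z_C(L^i),\qquad Q_r(q)=\prod_{m\geq1}\prod_{i=1}^rZ_S(L^{-i}q^m),\\
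B_{r,j}(q)=\eta(q)^{-r}\sum_{a\in\Z^r,\ \sum a_i=j}L^{\frac12\sum_{i<l}(a_l-a_i)}\,q^{\frac12(\sum_ia_i^2-j^2/r)}.
\end{gather*}
Note that $B_{r,j}=B_{r,-j}=B_{r,j+r}$. Over $\C$ we specialize $L$ to $uv$, half of the $\omega_i$ to $u$, and the other half to $v$. Over a finite field $k$ we specialize $L$ to $|k|$ and the $\omega_i$ to the Frobenius eigenvalues of $C$, so that $Z_C$ and $Z_S$ become zeta functions.

\subsection{Sheaves over a finite field}

Until the end of Section 3.1 we work over a finite field $k$. We assume that $H$, the $\PP^1$-bundle with its relative $\cO(1)$, the blown-up points and a point of $C$ are defined over $k$. For a set $\cX$ of isomorphism classes of sheaves, write
\[
\#\cX=\sum_{\cE\in\cX}\frac{x^{\cE}}{|\Aut\cE|},\qquad x^\cE:=x^{\ch\cE}.
\]
We use four known facts.
\begin{enumerate}
\item[(F1)] The pairs (sheaf, subsheaf) with subsheaf isomorphic to $\cE'$ and quotient isomorphic to $\cE''$, counted with inverse automorphisms, have generating function
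\[
\frac{|\Ext^1(\cE'',\cE')|\;x^{\cE'}x^{\cE''}}{|\Hom(\cE'',\cE')|\,|\Aut\cE'|\,|\Aut\cE''|}=|\Hom(\cE',\cE''\otimes K)|\,\frac{x^{\cE'}}{|\Aut\cE'|}*\frac{x^{\cE''}}{|\Aut\cE''|}.
\]
This is Riedtmann's formula combined with Serre duality.
\item[(F2)] If $\cV$ is a vector bundle of rank $r$, the torsion free sheaves $\cE$ with $\cE^{**}\cong\cV$ have generating function $Q_r(L^rt)\,x^\cV/|\Aut\cV|$ \cite[Thm.~0.4]{Yos1}.
\item[(F3)] Let $p:\hat S\to S$ be the blow-up of a $k$-point, with exceptional curve $D$. Let $\cX$ be a set of torsion free sheaves of type $(r,c)$, membership of which depends only on the double dual, and let $\#\cX=\langle\varphi\rangle_{r,c}$. The torsion free sheaves $\hat\cE$ of type $(r,p^*c+jD)$ with $(p_*\hat\cE)^{**}\in\cX$ have generating function $\langle B_{r,j}\varphi\rangle_{r,p^*c+jD}$ \cite[Prop.~3.4]{Yos3}, \cite[Prop.~7.3]{Moz}.
\item[(F4)] The sum of $1/|\Aut\cV|$ over vector bundles on $C$ of rank $r$ and given degree is $\beta_r$ \cite{HN}. The sum of $s^{\deg T}/|\Aut T|$ over torsion sheaves $T$ on $C$ is $\Phi(s)=\prod_{j\geq1}Z_C(L^{-j}s)$ \cite{CL}.
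\end{enumerate}

\subsection{Semistability for the fibre class}

Let $S\neq\PP^2$. For $\alpha=(r,c)$ define
\[
A_\alpha(q)=[\,r\mid c\cdot F\,]\;L^{r^2(1-g)/2}\,\beta_r\prod_{m\geq1}\prod_{i=-r}^{r-1}Z_C(L^iq^m)\prod_{l=1}^bB_{r,c\cdot D_l}(q).
\]
For $\PP^1$-bundles the next formula is due to Mozgovoy \cite{Moz}, following a conjecture of Manschot \cite{Man1}. We include a short proof.

\begin{proposition}\label{fibre}
The $\nu$-semistable torsion free sheaves of type $\alpha$ have generating function $\langle A_\alpha\rangle_\alpha$.
\end{proposition}
\begin{proof}
A sheaf is $\nu$-semistable if and only if its restriction to the generic fibre is $\cO(j)^{\oplus r}$ for some $j$. By (F3) and a twist, we may assume that $\pi:S\to C$ is a $\PP^1$-bundle and $j=0$. Then $c=dF$. We record $(d,\delta)$ by $w^dt^\delta$ and call the resulting series $a(w,t)$.

Let $\cT$ be the category of sheaves supported on finitely many fibres and having no non-zero section. The Gieseker semistable pure sheaves of dimension one supported on fibres are the $\pi^*T\otimes\cO(-m)$, with $T$ a torsion sheaf on $C$. So the objects of $\cT$ are those whose Harder--Narasimhan factors have this form with $m\geq1$. The Euler form vanishes on $\cT$, and there is no map from an earlier factor to a later one tensored with $K$. Adding the class of $\cO_F(-m)$ multiplies a monomial by $wt^m$. By (F1) and (F4), $\cT$ has generating function $\prod_{m\geq1}\Phi(wt^m)$.

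We count in two ways the sheaves $\cE$ which are trivial of rank $r$ on the generic fibre and have $\pi_*\cE$ locally free. First, they are the sheaves whose torsion subsheaf $\cQ$ lies in $\cT$ and whose torsion free quotient $\cE''$ is counted by $a(w,t)$. Here $\Hom(\cQ,\cE''\otimes K)=0$ and $\chi(\cE'',\cO_F(-m))=-r(m-1)$. Second, they are the extensions
\[
0\to\pi^*\cV\to\cE\to\cQ\to0
\]
with $\cV$ a bundle of rank $r$ and $\cQ\in\cT$. Such a sequence is unique, since $\cV=\pi_*\cE$. Here $\Hom(\pi^*\cV,\cQ\otimes K)=0$ and $\chi(\cO_F(-m),\pi^*\cV)=-r(m+1)$. Hence
\[
a(w,t)\prod_{m\geq1}\Phi(L^{r(m-1)}wt^m)=\beta_r\sum_{d\in\Z}w^d\prod_{m\geq1}\Phi(L^{r(m+1)}wt^m).
\]
Both products lie in $1+t\,\Q[w][[t]]$, so we may divide. The result follows from $\Phi(L^rs)/\Phi(L^{-r}s)=\prod_{i=-r}^{r-1}Z_C(L^is)$.
\end{proof}

\subsection{Change of polarization}

Let $S\neq\PP^2$. In this subsection we also allow $S=\FF_1$ with $H$ pulled back from $\PP^2$. In all cases $H$ is nef, $H^2>0$, $F\cdot H>0$, and $H+\lambda F$ is ample for $\lambda>0$.

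\begin{definition}\label{theta}
For a word $\ba$ put $\nu_i=c_i\cdot F/r_i$ and $d_i=\sum_{j\leq i}r_j\,\xi_j\cdot H$. Define
\[
\Theta_\alpha(q)=\sum_{\alpha_1+\cdots+\alpha_n=\alpha}\ \prod_{i=1}^{n-1}\big([\nu_i>\nu_{i+1}]-[d_i\geq0]\big)\,L^{\kappa(\ba)/2}q^{\Delta(\ba)}\prod_{i=1}^nA_{\alpha_i}(q).
\]
Define $\Theta^{ss}_\alpha$ in the same way, with $[d_i>0]$ in place of $[d_i\geq0]$. \hfill$\oslash$
\end{definition}

\noindent\emph{Convergence.} A word with non-zero coefficient satisfies
\begin{equation}\label{cone}
(\nu_i-\nu_{i+1})d_i\leq0\ \text{ for all } i,\qquad d_i\geq0\ \text{ if }\nu_i=\nu_{i+1}.
\end{equation}
Let $\xi^\perp$ be the projection of $\xi$ to the negative definite space $\{F,H\}^\perp$. Summation by parts gives $\sum r_i(\xi_i\cdot F)(\xi_i\cdot H)=\sum(\nu_i-\nu_{i+1})d_i$, and therefore
\begin{equation}\label{pos}
\Delta(\ba)=-\sum_i\frac{(\nu_i-\nu_{i+1})d_i}{F\cdot H}+\frac{H^2}{2(F\cdot H)^2}\sum_ir_i(\xi_i\cdot F)^2-\frac12\sum_ir_i(\xi_i^\perp)^2.
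\end{equation}
Under \eqref{cone} every term is non-negative. A bound on $\Delta$ thus bounds all $\nu_i$, all $\xi_i^\perp$, and those $d_i$ for which $\nu_i\neq\nu_{i+1}$. When $\nu_i=\nu_{i+1}$, replacing $(c_i,c_{i+1})$ by $(c_i+F,c_{i+1}-F)$ raises $d_i$ by $F\cdot H$, preserves $\Delta$ and the $A_{\alpha_j}$, and multiplies $L^{\kappa/2}$ by $L^{-r_i-r_{i+1}}$. So the sum over the words satisfying \eqref{cone} converges absolutely for $L>1$, in each order in $q$.

Summing these geometric series, we obtain $\Theta_\alpha$ by imposing $0\leq d_i<F\cdot H$ and inserting the factor $(1-L^{-r_i-r_{i+1}})^{-1}$ whenever $\nu_i=\nu_{i+1}$. Each coefficient of $\Theta_\alpha$ is then a \emph{finite} sum of rational functions. This is how $\Theta_\alpha$ is to be read when $L$ is a variable.

\begin{proposition}\label{ss}
The $\mu$-semistable torsion free sheaves of type $\alpha$ have generating function $\langle\Theta^{ss}_\alpha\rangle_\alpha$. In particular they satisfy $\delta\geq0$.
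\end{proposition}
\begin{proof}
Put $\tau_\lambda=\mu+\lambda\nu$ for $0\leq\lambda<\infty$ and $\tau_\infty=\nu$. We also use the lexicographic slopes $\tau_\lambda^+=(\tau_\lambda,\nu)$ for $\lambda<\infty$ and $\tau_\lambda^-=(\tau_\lambda,\mu)$ for $\lambda>0$. For any of these slopes $\tau$, let $a^\tau_\alpha$ be the generating function of $\tau$-semistable sheaves of type $\alpha$, and let
\[
b^\tau_\alpha=\sum_{\alpha_1+\cdots+\alpha_n=\alpha}\ \prod_{i=1}^{n-1}\big([\nu_i>\nu_{i+1}]-[\tau(\alpha_1+\cdots+\alpha_i)>\tau(\alpha)]\big)\;a^\nu_{\alpha_1}*\cdots*a^\nu_{\alpha_n}.
\]
For finite $\lambda$, the contributing words satisfy \eqref{cone} for $H+\lambda F$. For $\tau_\infty$ and $\tau_\infty^-$, the same summation by parts gives $\sum r_i(\xi_i\cdot F)^2\leq0$. So all $\nu_i$ are equal, and \eqref{cone} holds for $H$. In each case $b^\tau_\alpha$ converges. By \eqref{prod} and Proposition \ref{fibre} it suffices to prove $a^\tau=b^\tau$. We claim that both $X=a$ and $X=b$ have the following properties.
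\begin{enumerate}
\item[(i)] $X^{\tau_\infty}_\alpha=a^\nu_\alpha$.
\item[(ii)] $X^{\tau_\lambda}_\alpha=\sum X^{\tau_\lambda^\pm}_{\alpha_1}*\cdots*X^{\tau_\lambda^\pm}_{\alpha_n}$, summed over the words with sum $\alpha$ on which $\tau_\lambda$ is constant and $\tau^\pm_\lambda$ strictly decreases.
\item[(iii)] For each $\gamma$ there is a subdivision $0=\lambda_0<\cdots<\lambda_m=\infty$ such that the coefficient of $x^\gamma$ is the same for $\tau_{\lambda_j}^+$, for $\tau_{\lambda_{j+1}}^-$, and for all slopes with $\lambda_j<\lambda<\lambda_{j+1}$.
\end{enumerate}
Granting this, suppose $a=b$ in rank less than $r$. By (ii) and (iii), each coefficient of $a^\tau_\alpha-b^\tau_\alpha$ stays finite and constant as $\lambda$ decreases from $\infty$ to $0$. By (i) it vanishes.

\emph{The case $X=a$.} Property (i) is trivial. Property (ii) follows from Harder--Narasimhan filtrations and (F1), because tensoring with $K$ does not increase any of our slopes.

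For (iii), fix $\cE$ of class $\gamma$. The slopes $\mu$ and $\nu$ of its subsheaves are bounded above and have bounded denominators. So semistability of $\cE$ for all our slopes is tested by finitely many subsheaves. Hence the $\lambda$ for which $\cE$ is $\tau_\lambda$-semistable form a closed interval, and $\tau^\pm_\lambda$-semistability means semistability just to the right or left of $\lambda$. It remains to confine the endpoints $\lambda\in(0,\infty)$ to a finite set depending only on $\gamma$.

For such $\lambda$, a $\tau_\lambda$-semistable sheaf $\cG$ of rank $r'$ has $\Ext^2(\cG,\cG)=0$ and $\dim\End\cG\leq r'^2$. So $\delta(\cG)\geq-gr'/2$ by \eqref{RR}. At an endpoint, $\cE$ is an extension of two such sheaves with $\xi_1\cdot H=-\lambda\,\xi_1\cdot F\neq0$. The discriminant bound gives an upper bound for $\Delta$ of this word of length two. By \eqref{pos} this bounds $|\xi_1\cdot F|\,|\xi_1\cdot H|$. Both factors are non-zero with bounded denominators, so finitely many $\lambda$ occur.

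\emph{The case $X=b$.} Treat the $a^\nu_\alpha$ first as non-commuting variables. Let $I_\alpha$ be the sum of their products over words with sum $\alpha$ and strictly decreasing $\nu$. Expanding the product in the definition of $b$ gives $b^\tau_\alpha=\sum(-1)^{n-1}I_{\alpha_1}\cdots I_{\alpha_n}$, summed over words with $\tau(\alpha_1+\cdots+\alpha_i)>\tau(\alpha)$ for all $i<n$. By the combinatorial inversion formula of Zagier and Reineke (\cite{Zag}, \cite[Sect.~5]{Rei1}; see \cite[Sect.~4]{Joy} for general slopes), this is the unique solution of
\[
I_\alpha=\sum_{\tau(\alpha_1)>\cdots>\tau(\alpha_n)}b^\tau_{\alpha_1}\cdots b^\tau_{\alpha_n}.
\]
Uniqueness gives (i). It also gives (ii), as $\tau^\pm_\lambda$ refines $\tau_\lambda$. These identities survive substitution of the actual series. Indeed, for finite $\lambda$ only finitely many terms of (ii) contribute to a given $x^\gamma$. For $\lambda=\infty$, every word in the expansion of (ii) has constant $\nu_i$ and all $d_i>0$, so the expansion converges absolutely.

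For (iii), apply \eqref{pos} to $H+\lambda F$, whose square is at least $H^2$ and tends to infinity. For words contributing to $x^\gamma$, the numbers $\xi_i\cdot F$ lie in a finite set independent of $\lambda$, and they vanish for large $\lambda$. The sign of $d_i+\lambda\sum_{j\leq i}r_j\xi_j\cdot F$ can therefore change only at bounded values of $\lambda$ with bounded denominator.
\end{proof}

\section{A formula for the generating function}

From now on $H$ is ample. Fix a slope $\mu\in\Q$. Let $\cS$ consist of $0$ and the $\mu$-semistable torsion free sheaves of this slope. It has finitely many members in each class by boundedness \cite{Lan1}. Sums over classes and types are taken over those of slope $\mu$.

For $S=\PP^2$, let $p:\FF_1\to\PP^2$ be the blow-up of a point, and define
\begin{equation}\label{plane}
\Theta_{r,c}=\Theta^{\FF_1,\,p^*H}_{r,\,p^*c}\big/B_{r,0}.
\end{equation}

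\subsection{From semistable to stable sheaves}

We compute the $*$-inverse of $\#\cS$ in two ways.

\begin{lemma}\label{inverse}
The $*$-inverse of $\#\cS$ is $1-\sum_\alpha\langle\Theta_\alpha\rangle_\alpha$.
\end{lemma}
\begin{proof}
Let $S\neq\PP^2$. Expand $\sum_m(1-\#\cS)^{*m}$ using Proposition \ref{ss} and \eqref{prod}. A word appears once for each way of cutting it at positions $i$ with $d_i=0$. Apart from an overall sign $-1$, such a position contributes $-1$ if it is cut and $[\nu_i>\nu_{i+1}]$ if it is not. Summing over the cuts turns $[d_i>0]$ into $[d_i\geq0]$.

Let $S=\PP^2$. The map $\langle\varphi\rangle_{r,c}\mapsto\sum_j\langle B_{r,j}\varphi\rangle_{r,p^*c+jD}$ respects $*$. This follows from \eqref{prod} and $K\cdot D=D^2=-1$, by concatenating the vectors $a$ in the definition of $B_{r,j}$. By (F3), the map takes $\#\cS$ to its counterpart on $(\FF_1,p^*H)$, to which the previous paragraph applies. Now compare the terms with $j=0$ in the inverses.
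\end{proof}

Call a bundle in $\cS$ \emph{$k$-stable} if it is non-zero and has no subsheaf over $k$ of smaller positive rank and slope $\mu$. Its endomorphism ring is a finite division ring, hence a field.

\begin{definition}
Let $\cG\in\cS$. If $\cG^{**}\cong\bigoplus_i\cV_i^{\oplus n_i}$ for pairwise non-isomorphic $k$-stable bundles $\cV_i$, put
\[
\mathsf m(\cG)=\prod_i(-1)^{n_i}|\End\cV_i|^{n_i(n_i-1)/2}.
\]
Otherwise put $\mathsf m(\cG)=0$. \hfill$\oslash$
\end{definition}

\begin{lemma}\label{mobius}
We have
\[
\sum_{\cE',\,\cG\in\cS}|\Hom(\cE',\cG\otimes K)|\;\frac{x^{\cE'}}{|\Aut\cE'|}*\frac{\mathsf m(\cG)\,x^\cG}{|\Aut\cG|}=1.
\]
\end{lemma}
\begin{proof}
By (F1) we must show, for $0\neq\cE\in\cS$, that $\sum\mathsf m(\cE/\cE')=0$, where $\cE'$ runs over the saturated subsheaves belonging to $\cS$.

Let $\cA$ be the full subcategory with objects $\cS$ in the category of coherent sheaves modulo $0$-dimensional sheaves. Its morphisms are the morphisms of double duals. The kernel and image of a map between members of $\cS$ belong to $\cS$. The image has the same degree as its saturation, so it has finite colength in it, because $H$ is ample. Thus $\cA$ is closed under kernels and cokernels. It is an abelian category of finite length, whose simple objects are the $k$-stable bundles. The subobjects of $\cE$ in $\cA$ correspond bijectively to the subsheaves $\cE'$ above.

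Only semisimple quotients contribute. These are the quotients of the maximal semisimple quotient $\bigoplus\cV_i^{\oplus N_i}\neq0$ of $\cE$. With $L_i=|\End\cV_i|$, the sum equals
\[
\prod_i\sum_{n=0}^{N_i}(-1)^nL_i^{n(n-1)/2}\binom{N_i}{n}_{L_i},
\]
which vanishes by the $q$-binomial theorem.
\end{proof}

Let $k_n$ be the extension of $k$ of degree $n$. Over $k$, we write $\N_\gamma$ for the moduli space of geometrically stable bundles.

\begin{lemma}\label{euler}
With respect to the ordinary product,
\[
W:=\sum_{\cV\in\cS\ \mathrm{locally\ free}}\frac{\mathsf m(\cV)\,x^\cV}{|\Aut\cV|}=\exp\Big(\sum_\gamma\sum_{n\geq1}\frac{|\N_\gamma(k_n)|}{n(1-L^n)}\,x^{n\gamma}\Big).
\]
\end{lemma}
\begin{proof}
The sum is a product over the $k$-stable bundles $\cV$. If $\End\cV=k_d$, Euler's identity shows that the factor of $\cV$ is
\[
\sum_{n\geq0}\frac{(x^{\cV})^n}{(1-L^d)\cdots(1-L^{dn})}=\exp\sum_{j\geq1}\frac{(x^\cV)^j}{j(1-L^{dj})}.
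\]
Over $\bar k$, the socle of $\cV$ in $\cA$ is Galois invariant, so $\cV_{\bar k}$ is a direct sum of stable bundles. Its endomorphism ring is $\bar k^{\oplus d}$. So there are $d$ pairwise non-isomorphic summands, and they form one Galois orbit. They have the same class $\gamma$, because the Galois group acts trivially on $\NS$. Conversely, each such orbit descends to a unique $k$-stable bundle, by Lang's theorem. Hence the $k$-stable bundles of class $d\gamma$ with endomorphism field $k_d$ correspond to the closed points of degree $d$ of $\N_\gamma$. Collecting the terms with $dj=n$ gives the formula.
\end{proof}

\begin{proposition}\label{count}
If $K\cdot H<0$, then $W=1-\sum_{(r,c)}\langle\Theta_{r,c}/Q_r\rangle_{r,c}$.
\end{proposition}
\begin{proof}
The groups $\Hom(\cE',\cG\otimes K)$ in Lemma \ref{mobius} vanish by semistability. So Lemma \ref{inverse} gives
\[
\sum_{\cG\in\cS}\frac{\mathsf m(\cG)\,x^\cG}{|\Aut\cG|}=1-\sum_\alpha\langle\Theta_\alpha\rangle_\alpha.
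\]
Both $\mathsf m(\cG)$ and membership of $\cS$ depend only on $\cG^{**}$. By (F2), the rank $r$ part of the left hand side is $Q_r(L^rt)$ times the rank $r$ part of $W$.
\end{proof}

\subsection{Main theorem}

We return to the complex numbers. Let $\psi_n$ raise $u$, $v$ and all $x^\gamma$ to the $n$th power. Let $\Log$ be the inverse of $\Exp(f)=\exp\sum_{n\geq1}\psi_n(f)/n$, formed with the ordinary product.

\begin{theorem}\label{main}
Let $S$ be a smooth complex projective surface and $H$ a polarization with $K\cdot H<0$. Let $\Theta_{r,c}$ be given by Definition \ref{theta}, or by \eqref{plane} if $S=\PP^2$. For every $\mu\in\Q$,
\[
\sum_{\mu(\gamma)=\mu}E(\N_\gamma)\,x^\gamma=(1-L)\Log\Big(1-\sum_{c\cdot H=r\mu}\big\langle\Theta_{r,c}/Q_r\big\rangle_{r,c}\Big).
\]
Moreover, for every $r>0$ and $c_1\in\NS(S)$,
\[
\sum_{c_2}E(\M^H_S(r,c_1,c_2))\,t^{c_2}=Q_r(L^rt)\sum_{c_2}E(\N^H_S(r,c_1,c_2))\,t^{c_2}.
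\]
\end{theorem}
\begin{proof}
Fix $\gamma$. The surface, the data chosen in Section 2, and the finitely many moduli spaces involved can be spread out over a finitely generated subring $R\subset\C$ \cite{Lan2}. After localizing $R$, the preceding results apply to every reduction $R\to k$ to a finite field.

Apply Lemma \ref{euler} and Proposition \ref{count} to $k$ and to all $k_n$. Passing to $k_n$ raises $L$ and the $\omega_i$ to the $n$th power. So M\"obius inversion gives the first formula with $|\N_\gamma(k)|$ in place of $E(\N_\gamma)$. The corresponding form of the second formula is (F2), since a sheaf is stable if and only if its double dual is.

No fractional powers of $L$ remain in these formulae. After clearing a denominator in $\Z[L]$, the coefficient of $x^\gamma$ in each of them is a polynomial identity with integer coefficients independent of $k$. It involves $L$, the point counts of the moduli spaces, and symmetric polynomials in the $\omega_i$. The latter are polynomials in $L$ and the numbers $|\Sym^iC(k)|$, which are the coefficients of $Z_C$.

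By Katz's theorem \cite[Thm.~6.1.2]{Kat}, two elements of the Grothendieck ring of complex varieties have the same $E$-polynomial if they admit spreadings-out with equal point counts for all such $R\to k$. Finally, the $E(\Sym^iC)$ are the coefficients of $Z_C$ under our specialization over $\C$.
\end{proof}

For rational $S$, it follows that $E(\M_\gamma)$ and $E(\N_\gamma)$ are polynomials in $L$. For toric $S$ the divisor $-K$ is effective and non-zero, so the theorem evaluates \eqref{kool} in every case covered by \cite[Thm.~3.5]{Koo}.

\subsection{Euler characteristics}

Let $S$ be rational, $K\cdot H<0$ and $e=e(S)$. The individual terms of Theorem \ref{main} have poles at $L=1$. We now cancel them. \\

\noindent\emph{Rational invariants.} Harder--Narasimhan filtrations in $\cA$ for the secondary slope $\rho=K\cdot c/r$ factorize $\#\cS$ as a $*$-product of series $\#\cS_\rho$, in order of decreasing $\rho$. Such a factorization is unique, so its coefficients are rational functions of $L$. Monomials with the same $\rho$ commute for $*$. Define
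\[
\log_*\#\cS_\rho=\sum_{\rho(\gamma)=\rho}\epsilon_\gamma\,x^\gamma,\qquad J_\gamma=\lim_{L\to1}(L-1)\epsilon_\gamma.
\]
The existence of the limit is part of the proof below. The $J_\gamma$ are Joyce's invariants \cite{Joy} for this stability condition, also called rational Vafa--Witten invariants. In the absence of strictly semistable sheaves of class $\gamma$, one has $J_\gamma=e(\M_\gamma)$. \\

\noindent\emph{Trees.} Call a finite tree with black and white vertices \emph{admissible} if no two white vertices are adjacent and every white vertex has valence at least two. Label each black vertex $i$ by a class $\gamma_i$ of slope $\mu$ and rank $r_i>0$. The \emph{weight} of the labelled tree is the product of the following factors:
\begin{itemize}
\item $J_{\gamma_i}x^{\gamma_i}$ for each black vertex $i$;
\item $\chi^+(\gamma_i,\gamma_j):=\max\{\chi(\gamma_i,\gamma_j),\chi(\gamma_j,\gamma_i)\}$ for each edge between black vertices $i,j$;
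\item $(-1)^n\,e\,r_{i_1}\cdots r_{i_n}P_n(t)$ for each white vertex with neighbours $i_1,\ldots,i_n$, where
\[
P_n(t)=\sum_{l,m\geq1}l^{n-2}\big(m^n-(m-1)^n\big)\,t^{lm}.
\]
\end{itemize}
Put $\bar e_\gamma=\sum_{l\geq1}e(\N_{\gamma/l})/l^2$, omitting the terms for which $\gamma/l$ is not a class.

\begin{theorem}\label{trees}
We have
\[
\sum_\gamma\frac{\bar e_\gamma\,x^\gamma}{\eta(t)^{e\,r(\gamma)}}=\sum_{T\ \mathrm{admissible}}\frac1{|\Aut T|}\sum_{\mathrm{labellings}}\mathrm{weight}.
\]
\end{theorem}

\noindent Only finitely many trees contribute in each rank. The term $l=1$ on the left is $\sum e(\M_\gamma)x^\gamma$, and the other terms have smaller rank $r/l$ inside $\N$.

\begin{proof}
We use the Mayer expansion; compare \cite[Sect.~6]{KS} for quadratic twists of this kind. The inverse of $\#\cS$ is the product of the series $\exp_*(-\sum\epsilon_\gamma x^\gamma)$ in order of increasing $\rho$. If $\rho(\gamma)\leq\rho(\gamma')$, then $\chi(\gamma',\gamma)=\chi^+(\gamma,\gamma')$ by \eqref{RR}. So the inverse equals
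\begin{equation}\label{gas}
\sum_{n\geq0}\frac1{n!}\sum_{p_1,\ldots,p_n}\ \prod_i(-\epsilon_{p_i}x^{p_i})\prod_{i<j}L^{-\chi^+(p_i,p_j)},
\end{equation}
where the $p_i$ are classes and the product is the ordinary one.

To obtain $W=\Exp\big(\sum E(\N_\gamma)x^\gamma/(1-L)\big)$, we divide the rank $r$ part by
\[
Q_r(L^rt)=\exp\sum_{l,m\geq1}s_l\,t^{lm}\big(L^{lmr}-L^{l(m-1)r}\big),\qquad s_l=\frac{\psi_lE(S)}{l(L^l-1)}.
\]
Hence $W$ is again given by \eqref{gas}, provided we admit additional white labels $p=(l,m,j)$, with $l,m\geq1$ and $j\in\{0,1\}$, and set
\[
x^p=t^{lm},\qquad\epsilon_p=(-1)^js_l,\qquad\chi^+(p,\gamma)=-l(m-j)\,r(\gamma),\qquad\chi^+(p,p')=0.
\]
Write $L^{-\chi^+}=1+(L^{-\chi^+}-1)$ and expand. The exponential formula gives
\[
\log W=\sum_{n\geq1}\frac1{n!}\sum_{\Gamma}\sum_{p_1,\ldots,p_n}\ \prod_i(-\epsilon_{p_i}x^{p_i})\prod_{\{i,j\}\in\Gamma}\big(L^{-\chi^+(p_i,p_j)}-1\big),
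\]
where $\Gamma$ runs over the connected graphs on $\{1,\ldots,n\}$.

The series $(1-L)\log W$ is regular at $L=1$, with value $\sum\bar e_\gamma x^\gamma$. A connected graph has at least $n-1$ edges, and each edge factor vanishes at $L=1$. By induction on rank and discriminant, every $\epsilon_\gamma$ therefore has at most a simple pole there. Now multiply by $1-L$ and let $L\to1$. Only trees survive. Black vertices contribute $J_\gamma x^\gamma$, white vertices contribute $(-1)^je\,t^{lm}/l^2$, and edges contribute $\chi^+$.

Summing over the label of a white vertex of valence $n$ gives $(-1)^ne\,r_{i_1}\cdots r_{i_n}P_n(t)$, which is zero for $n=0$. The white leaves attached to a black vertex of rank $r_i$ sum to the factor $\exp(-er_iP_1)=\eta(t)^{er_i}$. Moving these factors to the left completes the proof.
\end{proof}

\subsection{The condition on $K\cdot H$}

The \emph{numerical data} of a polarized rational surface $S\neq\PP^2$ are the lattice $\NS(S)$ together with the classes $K,H,F,D_1,\ldots,D_b$. The formula of Theorem \ref{main} uses nothing else.

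\begin{theorem}\label{range}
Let $(S,H)$ and $(S',H)$ be polarized rational surfaces with the same numerical data.
\begin{enumerate}
\item[(i)] If $K\cdot H\leq0$, then $E(\N_\gamma)$ and $E(\M_\gamma)$ are the same for $S$ and $S'$, for all $\gamma$.
\item[(ii)] There are such pairs with $K\cdot H>0$, and $K\cdot H/\sqrt{H^2}$ arbitrarily small, for which $e(\M_\gamma)$ differs for a class $\gamma$ of rank two.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) It remains to treat $K\cdot H=0$. As in the proof of Theorem \ref{main}, it suffices to show that $|\N_\gamma(k)|$ depends only on $|k|$ and the numerical data. For $\cG\in\cS$ put
\[
U(\cG)=\sum_{\cE\in\cS}|\Hom(\cE,\cG\otimes K)|\,\frac{x^\cE}{|\Aut\cE|}.
\]
The kernel and the image $\cI$ of a map $\cE\to\cG\otimes K$ belong to $\cS$. Sorting maps by their image and using (F1), we find
\[
U(\cG)=\#\cS+\sum_{0\neq\cI\subset\cG\otimes K,\ \cI\in\cS}U(\cI)*x^\cI.
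\]
The iteration of this relation terminates in each rank. Substituting it in Lemma \ref{mobius} and using Lemma \ref{inverse} gives
\begin{equation}\label{chains}
-\sum_\alpha\langle\Theta_\alpha\rangle_\alpha=\sum_{\cG_0\supset\cdots\supset\cG_n\neq0}\frac{\mathsf m(\cG_0)}{|\Aut\cG_0|}\;x^{\cG_n\otimes K^n}*\cdots*x^{\cG_1\otimes K}*x^{\cG_0}.
\end{equation}
Here $n\geq0$, the sheaf $\cG_0$ runs over isomorphism classes in $\cS$, and the other $\cG_i$ run over subsheaves belonging to $\cS$.

In a non-zero term, $\cG_0^{**}$ is a sum of $k$-stable bundles, and the $\cG_i^{**}$ form a flag of direct summands. Such a flag is locally trivial. So the number of chains with given double duals and colengths depends only on the ranks, the colengths, $|k|$ and $Z_S$. Next consider the sum of $\mathsf m/|\Aut|$ over flags with given classes. It depends only on $|k|$ and on the number of $k$-stable bundles with each class and endomorphism field. By the proof of Lemma \ref{euler}, these numbers are determined by the $|\N_{\gamma'}(k_d)|$.

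In the coefficient of $x^\gamma$ in \eqref{chains}, the terms with $n=0$ and $\cG_0$ a geometrically stable bundle contribute $|\N_\gamma(k)|/(1-L)$. All other terms involve only classes $\gamma'$ of smaller rank, or of equal rank and smaller discriminant. The claim follows by induction.

(ii) Let $S_0$ be the blow-up of $\PP^2$ in the base points of a general pencil of quartics, with canonical class $K_0$. The quartic pencil and the class of a line are nef, and have $K_0$-degree $4$ and $-3$. Hence there is an ample class $A_0$ with $K_0\cdot A_0=0$.

Let $S$ be the blow-up of $S_0$ in two infinitely near points, and $S'$ the blow-up in two distinct points. Identify their N\'eron--Severi lattices using the total exceptional classes $e_1,e_2$. Then $h^0(e_1-e_2)$ is $1$ on $S$ and $0$ on $S'$. Consider the primitive class
\[
\xi=K_0+2e_2=K-(e_1-e_2).
\]
For small $\varepsilon>0$, choose $A$ near $A_0$ with $K_0\cdot A=-2\varepsilon$. The class $H_0=A-\varepsilon(2e_1+e_2)$ is ample on both surfaces, and satisfies $\xi\cdot H_0=0$ and $K\cdot H_0=\varepsilon$.

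Take $(r,c_1,c_2)=(2,\xi,0)$. The walls for these Chern classes are locally finite. After moving $H_0$ slightly within $\xi^\perp$, it lies on no other wall. Choose nearby rational classes $H_\pm$ with $\xi\cdot H_+<0<\xi\cdot H_-$. Both have positive $K$-degree.

We use the description of a wall in rank two \cite[Sect.~4.C]{HL}, \cite{Got1}. A sheaf whose stability changes is an extension of two rank one sheaves with first Chern classes $\xi$ and $0$. These are line bundles, since $c_2=0$. The sheaves stable for $H_+$ only are precisely the non-split extensions of $\cO$ by $\cO(\xi)$, and are parametrized by $\PP H^1(\xi)$. Likewise, those stable for $H_-$ only are parametrized by $\PP H^1(-\xi)$.

On both surfaces $h^0(\pm\xi)=0$, because $\xi\cdot H_0=0$. Also $h^2(-\xi)=h^0(K+\xi)=0$, because $K+\xi$ pushes forward to $2K_0$. Therefore
\[
e(\M^{H_+}_\gamma)-e(\M^{H_-}_\gamma)=h^1(\xi)-h^1(-\xi)=K\cdot\xi+h^0(e_1-e_2).
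\]
The right hand side differs for $S$ and $S'$. So the Euler characteristics differ for at least one of $H_\pm$.
\end{proof}

\section{Examples}

In this section $S$ is rational and $K\cdot H<0$. Put $G_j=\sum_{l,m\geq1}l^jt^{lm}$, and let a prime denote $t\,d/dt$. Then
\[
P_2=2G_1-G_0,\qquad P_3=3G_1'-3G_0'+G_1,\qquad(\eta^{-e})'=eG_1\eta^{-e}.
\]
In rank one, $\sum_\delta J_\gamma t^\delta=\eta^{-e}$.

\subsection{Rank 2 on rational surfaces}

\begin{corollary}
Let $S\neq\PP^2$, $r=2$, and let $c_1\cdot F$ be odd. Then
\[
\eta^{2e}\sum_\delta e(\M_\gamma)\,t^\delta=\sum_{\xi\cdot F>0>\xi\cdot H}(K\cdot\xi)\,t^{-\xi^2/4}+\sum_{\xi\cdot F>0=\xi\cdot H}\Big(1+\frac{\xi\cdot(\xi+K)}2-eG_0\Big)t^{-\xi^2/4},
\]
where $\xi$ runs over $c_1+2\NS(S)$.
\end{corollary}
\begin{proof}
Here $A_{(2,c_1)}=0$, and words of length two are indexed by the difference $\xi$ of their first Chern classes. By Proposition \ref{ss}, $\xi$ enters $\sum\epsilon_\gamma x^\gamma$ with the factor $L^{K\cdot\xi/2}q^{-\xi^2/4}$ times
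\[
[\xi\cdot F>0]-[\xi\cdot H>0]-[\xi\cdot H=0]\big([K\cdot\xi>0]+\tfrac12[K\cdot\xi=0]\big).
\]
This is an odd function of $\xi$. Pairing $\xi$ with $-\xi$ and letting $L\to1$ gives
\[
\eta^{2e}\sum_\delta J_\gamma t^\delta=\sum_{\xi\cdot F>0>\xi\cdot H}(K\cdot\xi)\,t^{-\xi^2/4}+\sum_{\xi\cdot F>0=\xi\cdot H}\min(K\cdot\xi,0)\,t^{-\xi^2/4}.
\]
There are two admissible trees with two black vertices. For each pair $\pm\xi$ orthogonal to $H$, they add $\big(1+\frac12\xi^2+\frac12|K\cdot\xi|-2eG_1+eP_2\big)t^{-\xi^2/4}$.
\end{proof}

\noindent\emph{Comparison with earlier work.} Away from walls only the first sum is present, and the formula is known \cite{Got1,Got2}. For a polarization on a wall, take $S=\PP^1\times\PP^1$ and $H=c_1=(1,1)$. The right hand side is $4t^{7/2}-4t^{9/2}+8t^{11/2}+\cdots$. Enumerating the configurations in \cite[Sect.~4.1.2]{Koo} gives the same three coefficients.

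\subsection{Ranks 2 and 3 on $\PP^2$}

Let $c_1=0$ and $f_r=\eta^{3r}\sum_{c_2}J_\gamma t^{c_2}$. Put $y=1-3G_0$. Theorem \ref{trees} gives the following identities. The constants take into account the terms $e(\N_{\gamma/l})/l^2$, which come from $\cO$.

\begin{corollary}
On $\PP^2$ we have
\begin{align*}
\eta^6\sum_{c_2}e(\M_{\PP^2}(2,0,c_2))\,t^{c_2}&=f_2+\tfrac12y-\tfrac14,\\
\eta^9\sum_{c_2}e(\M_{\PP^2}(3,0,c_2))\,t^{c_2}&=f_3+2yf_2-f_2'+\tfrac12y^2+\tfrac32G_0'-\tfrac12G_1-\tfrac19.
\end{align*}
\end{corollary}
\begin{proof}
We list the contributions after multiplication by $\eta^{3r}$. A single black vertex gives $f_r$. Two black vertices of ranks $1,1$ give $\frac12(1-6G_1+3P_2)=\frac12y$. Two of ranks $1,2$ give
\[
2f_2-f_2'-12G_1f_2+6P_2f_2=2yf_2-f_2'.
\]
Three black vertices of rank one on a path give $\frac12(y^2+3G_1')$. Three attached to one white vertex give $-\frac12P_3$.
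\end{proof}

\noindent\emph{Comparison with earlier work.} The series $f_2$ and $f_3$ are mock modular forms of depth one and two \cite{Man3}. The first is $3\sum_{n\geq0}H(4n)t^n$, where $H(\cdot)$ is the Hurwitz class number. Their expansions are
\begin{align*}
f_2&=-\tfrac14+\tfrac32t+3t^2+4t^3+\tfrac92t^4+6t^5+6t^6+6t^7+\cdots,\\
f_3&=\tfrac19-t+3t^2+17t^3+41t^4+78t^5+120t^6+193t^7+\cdots.
\end{align*}
In rank two we obtain $t^3+3t^5+3t^7+\cdots$, in agreement with \cite[Cor.~4.1]{Koo}. In rank three the right hand side is $-t^3-6t^5-3t^7+O(t^8)$, so that
\[
\sum_{c_2}e(\M_{\PP^2}(3,0,c_2))\,t^{c_2}=-t^3-9t^4-60t^5-309t^6-1362t^7+O(t^8).
\]
These are the numbers that Kool obtains from fifteen incidence spaces \cite[Sect.~4.2]{Koo}. Finally, for the Hodge--Deligne polynomials, Theorem \ref{main} gives $E(\N_{\PP^2}(2,0,1))=0$ and $E(\N_{\PP^2}(2,0,2))=L^5-L^2$. The latter matches the classical identification of this moduli space with the space of smooth conics.

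\end{document}
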